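# An exact criterion for $L^\infty$-admissibility and sharp integral ISS gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Schwenninger and Zwart proved that, for an exponentially stable analytic contraction semigroup on a Hilbert space, every control operator with finite-dimensional input space is $L^\infty$-admissible and gives an integral input-to-state stable system. We determine all admissible operators for these semigroups. For an arbitrary Banach input space, $B$ is $L^\infty$-admissible if and only if $\int_0^1t\|T(t)B\|^2dt<\infty$. This follows from a resolvent criterion which, for Hilbert input spaces, needs no analyticity and covers, for example, all normal semigroups. The criterion also characterizes $L^p$-admissibility for every $p>2$ and decides which gains can occur in the integral ISS estimate. It is necessary for every semigroup on a Hilbert space, and we show that it is not sufficient for the shift.

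## 1. Introduction

### Setting

Let $A$ generate a $C_0$-semigroup $T$ on a complex Hilbert space $X$, with $\|T(t)\|\le Me^{-\omega t}$ for some $\omega>0$. Put $R(\lambda)=(\lambda-A)^{-1}$. Let $X_{-1}$ be the completion of $X$ in the norm $\|A^{-1}x\|$. Extensions of operators to $X_{-1}$ keep their names.

For a Banach space $U$ and $B\in\mathcal L(U,X_{-1})$, put
$$\Phi u=\Phi^Bu=\int_0^\infty T(s)Bu(s)\,ds\in X_{-1}.$$
Functions are always extended by zero. The mild solution of $\dot x=Ax+Bu$ is $x(t)=T(t)x_0+\Phi(u(t-\cdot))$.

The operator $B$ is *$L^p$-admissible* if $\Phi$ maps $L^p(0,1;U)$ into $X$. By the closed graph theorem and exponential stability, $\Phi$ is then bounded from $L^p(0,\infty;U)$ to $X$. We write $\|\Phi\|$ for its norm when $p=\infty$. Admissibility on $(0,1)$ is unchanged by $A\mapsto A-c$, so for admissibility the stability assumption is only a normalization. For a Young function $F$, *$E_F$-admissibility* is defined in the same way, where $E_F(0,1;U)$ is the closure of the bounded functions in the Orlicz space.

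Input-to-state stability (ISS) is here the same as $L^\infty$-admissibility. Let $\mathcal K_\infty$ be the set of increasing homeomorphisms of $[0,\infty)$. We call $F\in\mathcal K_\infty$ an *integral gain* if $B$ is $L^\infty$-admissible and there is $\theta\in\mathcal K_\infty$ such that
$$\|x(t)\|\le Me^{-\omega t}\|x_0\|+\theta\Big(\int_0^tF(\|u(s)\|)\,ds\Big)$$
for all $t$, all $x_0$ and all bounded $u$. This is the integral ISS estimate.

### The best previous results

Jacob, Schwenninger and Zwart [1, Theorems 1 and 2] proved that all $B$ with $\dim U<\infty$ are $L^\infty$-admissible if and only if $T$ is analytic and similar to a contraction semigroup. In that case the solutions are continuous and some integral gain exists.

The qualitative questions of [1] are now settled. After work of Preußler and Schwenninger [2], Arora, Preußler and Schwenninger [3] proved, on arbitrary Banach spaces, that $L^\infty$-admissibility implies continuity of solutions and the existence of an integral gain. Their theorem does not say which operators are admissible, or which gains work. On these two questions the following is known.

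* For diagonal semigroups and finite-dimensional $U$, Jacob, Partington, Pott, Rydhe and Schwenninger [4] characterized $L^\infty$-admissibility through Laplace–Carleson embeddings, and obtained Orlicz space criteria. For $2<p<\infty$ and Hilbert state spaces, the exact criteria in [4, 5] require the spectrum to lie in a sector or a strip.
* Preußler and Schwenninger [6] extended such tests to normal generators. For analytic semigroups they determined the range of admissible $p$, apart from its endpoint.
* The classical Weiss condition is $\sup_{\operatorname{Re}\lambda>0}(\operatorname{Re}\lambda)^{1/p}\|R(\lambda)B\|<\infty$. For $p=2$ it characterizes admissibility for analytic contraction semigroups (Le Merdy [7]), and for all contraction semigroups if $\dim U<\infty$ (Jacob and Partington [8]). The $L^p$ and Orlicz versions [9, 10] assume that a model operator, such as a fractional power of $-A$, is admissible.
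* For $p=\infty$ the model operator is $B=A$. It is admissible only if $A$ is bounded (Jacob, Schwenninger and Wintermayr [11]). So for infinite-dimensional $U$, the classical condition is insufficient for every unbounded analytic generator.

### New results

Our criteria use one nonincreasing function,
$$W(t)=\sup\big\{(\operatorname{Re}\lambda)^3\,\|R(\lambda)^2B\|_{\mathcal L(U,X)}^2:\ 1\le\operatorname{Re}\lambda\le1/t\big\}\in[0,\infty],\qquad 0<t\le1 .$$

We say that $T$ *dissipates gradually* if there is an equivalent Hilbert norm in which $T$ is contractive and, for some $L,\alpha>0$,
$$\|T(t)x\|^2-\|T(t+h)x\|^2\le L\,(h/t)^\alpha\|x\|^2\qquad(x\in X,\ 0<h\le t\le1).\tag{D}$$
This class contains the semigroups of [1], all normal semigroups, all left-invertible semigroups, and the Kolmogorov semigroup (Section 2).

A *gauge* is a convex function $G:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $G(2s)\le CG(s)$. We associate with it
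$$F(r)=\sup_{s\ge0}\big(sr^2-G(s)\big).$$
We call $G$ *proper* if $G(s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. Then $F$ is a Young function and belongs to $\mathcal K_\infty$.

Constants in $\lesssim$ and $\asymp$ depend only on $T$ and $G$, and not on $U$ or $B$.

**Theorem A.** *Suppose that $T$ dissipates gradually. Suppose also that $U$ is a Hilbert space or that $T$ is analytic.*

1. *$B$ is $L^\infty$-admissible if and only if $W\in L^1(0,1)$. In that case $\|\Phi\|^2\asymp\int_0^1W$.*
2. *For $2<p<\infty$, $B$ is $L^p$-admissible if and only if $W\in L^{p/(p-2)}(0,1)$.*
3. *For every proper gauge $G$,*
$$F\text{ is an integral gain}\iff B\text{ is }E_F\text{-admissible}\iff\int_0^1G(W(t))\,dt<\infty .$$

*The conditions on $W$ are necessary for every $T$ and every Banach space $U$.*

For the semigroups of [1] the answer is simpler. For $K\in\mathcal L(U,X)$ write $\|K^*z\|=\sup_{\|v\|\le1}|\langle Kv,z\rangle|$. The 2-summing norm of $K^*$ is given by
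$$\pi_2(K^*)^2=\sup\Big\{\sum_n\|K^*z_n\|^2:\ \sum_n|\langle x,z_n\rangle|^2\le\|x\|^2\text{ for all }x\in X\Big\}.$$
If $U$ is a Hilbert space, $\pi_2(K^*)$ is the Hilbert–Schmidt norm of $K$.

**Theorem B.** *Let $T$ be analytic and similar to a contraction semigroup. Let $U$ be any Banach space, and write $B=AK$ with $K\in\mathcal L(U,X)$.*

1. *Assertions 1–3 of Theorem A hold with $w(t)=t\|T(t)B\|^2_{\mathcal L(U,X)}$ in place of $W$. In particular,*
$$B\text{ is }L^\infty\text{-admissible}\iff\int_0^1t\,\|T(t)B\|^2\,dt<\infty .$$
2. *If $\pi_2(K^*)<\infty$, then $B$ is $L^\infty$-admissible and $\|\Phi\|\lesssim\pi_2(K^*)$.*
3. *If $A$ is unbounded and $\pi_2(K^*)=\infty$, there is $S\in\mathcal L(X)$ such that $ASK$ is not $L^\infty$-admissible.*

So in the main theorem of [1], "finite-dimensional input space" can be replaced by "Hilbert–Schmidt". For unbounded $A$, no larger ideal of Hilbert space operators works.

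The last theorem shows what remains true without (D).

**Theorem C.**

1. *Let $T$ be arbitrary and let $U$ be a Hilbert space. If $\int_0^1(W(t)/t)^{1/2}dt<\infty$, then $B$ is $L^\infty$-admissible. If $2<p<\infty$ and $W\in L^{p/(p-2)}$, then $B$ is $L^q$-admissible for every $q>p$.*
2. *Let $T$ be the left shift on $L^2(0,1)$. There are $b,b'\in X_{-1}$ with*
$$\|R(\lambda)^2b\|\lesssim\frac1{a\log(2a)}\lesssim\|R(\lambda)^2b'\|\qquad(a=\operatorname{Re}\lambda\ge1),$$
*such that $b'$ is $L^\infty$-admissible and $b$ is not.*

For this $b$ we have $W(t)\lesssim t^{-1}\log^{-2}(2/t)$, which is integrable. Hence contractivity alone does not suffice in Theorem A, even for $U=\mathbb C$. This contrasts with the case $p=2$ in [8]. The comparison with $b'$ shows that no growth condition on $\|R(\lambda)^2B\|$ can characterize $L^\infty$-admissibility for all contraction semigroups.

The scalar diagonal case of Theorem A(1) is due to [4], whose Berezin transform condition also involves the squared resolvent. The left-invertible case is known to reduce to $p=2$, see [4]. Apart from these and the special cases listed above, Theorems A–C are, to my knowledge, new. The main step is Proposition 3, which replaces the spectral decomposition by a decomposition of the dissipated energy.

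## 2. Preliminaries

### Semigroups that dissipate gradually

In each of the following cases (D) holds with $\alpha=1$.

*Analytic semigroups similar to a contraction semigroup.* Analyticity gives $\|T(t)-T(t+h)\|\le Ch/t$. In a norm in which $T$ is contractive, the left side of (D) is therefore at most $2C(h/t)\|x\|^2$.

*Semigroups with convex energy.* Suppose that $q(t)=\|T(t)x\|^2$ is convex for each $x$. Being bounded, $q$ is nonincreasing, and $q(t)-q(t+h)\le(h/t)(q(0)-q(t))$. By the spectral theorem this covers all normal semigroups. Convexity of the energy is the 2-hypercontractivity condition. Hypercontractivity was used in [12] for weighted $L^2$-admissibility.

*Left-invertible semigroups.* The norm $|x|^2=\int_0^\infty\|T(s)x\|^2ds$ is equivalent to the given one, and $0\le|T(t)x|^2-|T(t+h)x|^2\le M^2h\|x\|^2$.

*The Kolmogorov equation* $\partial_tf+v\cdot\nabla_xf=\Delta_vf-f$ on $L^2(\mathbb R^{2d})$. The unitary Fourier transform and the method of characteristics give
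$$\|T(t)f\|^2=\int e^{-2\varphi(t)}|\hat f(\xi,\eta)|^2\,d\xi\,d\eta,\qquad\varphi(t)=\int_0^t(1+|\eta-s\xi|^2)\,ds .$$
Since $\varphi'$ is a nonnegative polynomial of degree at most two, $t\varphi'(t)\le C\varphi(t)$ with an absolute constant. Hence $0\le-\frac d{dt}e^{-2\varphi(t)}\le C/t$, and (D) follows by integration.

### Notation

For $n\ge0$ put
$$\tau_n=2^{-n},\qquad I_n=(\tau_{n+1},\tau_n],\qquad W_n=W(\tau_n).$$
Thus $W_n\le W$ on $I_n$. For $h\ge0$ we have
$$T(h)\Phi u=\Phi(u(\cdot-h)).\tag{1}$$

A gauge satisfies $G(cs)\lesssim c^\ell G(s)$ for all $c\ge1$, with some $\ell\ge1$. Together with Jensen's inequality and $G(0)=0$, this gives
$$G\Big(\sum c_ns_n\Big)\le C_\Lambda\sum c_nG(s_n)\qquad\text{if }c_n,s_n\ge0,\ \sum c_n\le\Lambda.\tag{2}$$
The function $y\mapsto F(\sqrt y)$ is the convex conjugate of $G$. It is convex and vanishes at $0$, and
$$sr^2\le G(s)+F(r),\qquad G(s)=\sup_{r\ge0}\big(sr^2-F(r)\big).\tag{3}$$

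We treat the three parts of Theorem A together through the following property.

> **(P)** $B$ is $L^\infty$-admissible, and there is $\Gamma>0$ such that $\|\Phi u\|\le\Gamma$ for all $u\in L^\infty(0,1;U)$ with $\int_0^1F(\|u\|)\le1$.

For $G(s)=s$, the function $F$ is $0$ on $[0,1]$ and $\infty$ elsewhere, so (P) is $L^\infty$-admissibility. For a proper gauge, (P) is $E_F$-admissibility, by the definition of the Luxemburg norm and the density of bounded functions. For $G(s)=s^{p/(p-2)}$ we have $F(r)=c_pr^p$, so (P) is $L^p$-admissibility.

## 3. Necessity

In this section $T$ and $U$ are arbitrary. Let $\kappa(J)$ be the norm of $\Phi:L^\infty(J;U)\to X$, and put
$$k_n=\kappa(I_n)^2/|I_n|,\qquad k_*=\kappa((1,\infty))^2 .$$
Testing with inputs on dyadic time intervals is also the method of [4].

**Lemma 1.** *If $k_*$ and all $k_n$ are finite, then for every gauge*
$$\int_0^1G(W)\lesssim G(k_*)+\sum_n|I_n|\,G(k_n).$$

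*Proof.* Let $a=\operatorname{Re}\lambda\ge1$ and $v\in U$. Then $R(\lambda)^2Bv=\Phi(s\mapsto se^{-\lambda s}v)$. Splitting this input over $(1,\infty)$ and the intervals $I_n$ gives
$$\|R(\lambda)^2B\|\le e^{-a}k_*^{1/2}+\sum_n\tau_ne^{-a\tau_n/2}(\tau_nk_n)^{1/2}.$$
Put $c_n(a)=(a\tau_n)^{3/2}e^{-a\tau_n/2}$. The sum $\sum_nc_n(a)$ is bounded uniformly in $a$. By the Cauchy–Schwarz inequality,
$$a^3\|R(\lambda)^2B\|^2\lesssim k_*+\sum_nc_n(a)k_n .$$
For $a\le1/t$ we have $c_n(a)\lesssim\min\{1,(\tau_n/t)^{3/2}\}$. Apply (2) first, and then take the supremum over $\lambda$. This gives
$$G(W(t))\lesssim G(k_*)+\sum_n\min\{1,(\tau_n/t)^{3/2}\}\,G(k_n).$$
The integral of the minimum over $t>0$ is $3\tau_n=6|I_n|$. ∎

Now assume (P). Let $(r_n)$ be a finitely supported nonnegative sequence with $\sum|I_n|F(r_n)\le1$. Let $u_n$ be supported in $I_n$, with $\|u_n\|_\infty\le1$. Averaging over signs $\varepsilon_n=\pm1$ in the Hilbert space $X$, we get
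$$\sum_nr_n^2\|\Phi u_n\|^2=\mathbb E\Big\|\Phi\Big(\sum_n\varepsilon_nr_nu_n\Big)\Big\|^2\le\Gamma^2 .$$
Taking the supremum over the $u_n$ gives $\sum|I_n|k_nr_n^2\le\Gamma^2$.

Next let $(r_n)$ be any finitely supported nonnegative sequence for which $\sigma=1+\sum|I_n|F(r_n)$ is finite. By convexity of $F(\sqrt{\cdot})$, the previous inequality applies to $r_n/\sqrt\sigma$. Hence
$$\sum_n|I_n|\big(\Gamma^{-2}k_nr_n^2-F(r_n)\big)\le1 .$$
Taking the supremum over each $r_n$ and using (3), we obtain
$$\sum_n|I_n|\,G(k_n/\Gamma^2)\le1 .$$
By Lemma 1 and the doubling property of $G$, we conclude that $\int_0^1G(W)<\infty$. For $G(s)=s$ we may take any $\Gamma>\|\Phi\|$, and we get $\int_0^1W\lesssim\|\Phi\|^2$.

Finally, if $F$ is an integral gain, then (P) holds with $\Gamma=\theta(1)$: take $x_0=0$ and $t=1$. This proves all the necessity statements in Theorem A.

## 4. Sufficiency

We begin with a single time scale. The Plancherel argument below is a variant of Zwart's [13].

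**Lemma 2.** *Suppose that $U$ is a Hilbert space or that $T$ is analytic. Let $0<\tau\le1$ and $W(\tau)<\infty$. If $u$ is bounded and supported in $[\tau/4,2\tau]$, then $\Phi u\in X$ and*
$$\|\Phi u\|^2\lesssim W(\tau)\|u\|_{L^2}^2 .$$
*If $T$ is analytic, then also $\tau\|T(\tau)B\|^2\lesssim W(\tau)$.*

*Proof.* Put $a=1/\tau$. Let $T$ be analytic and $t\in[\tau/4,2\tau]$. Then $\|(a-A)^2T(t)\|\lesssim\tau^{-2}$. Since $T(t)B=(a-A)^2T(t)R(a)^2B$, we get
$$\|T(t)B\|^2\lesssim W(\tau)/\tau .$$
Both assertions follow, the first by the Cauchy–Schwarz inequality.

Now let $U$ be a Hilbert space, and write $B=AK$. For $z\in D(A^*)$ put $y(t)=K^*T(t)^*A^*z$. Then
$$\langle A^{-1}\Phi u,A^*z\rangle=\int_0^\infty\langle u(t),y(t)\rangle\,dt .$$
The Laplace transform of $t^2y(t)$ at $\bar\lambda$ is $2(R(\lambda)^2B)^*R(\lambda)^*z$. The Laplace transform of $T(t)^*z$ at $\bar\lambda$ is $R(\lambda)^*z$. Applying Plancherel's theorem on the line $\operatorname{Re}\lambda=a$, first in $U$ and then in $X$, gives
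$$\int_0^\infty t^4e^{-2at}\|y(t)\|^2dt\le4a^{-3}W(\tau)\int_0^\infty e^{-2at}\|T(t)^*z\|^2dt\le2M^2a^{-4}W(\tau)\|z\|^2 .$$
Hence $\int_{\tau/4}^{2\tau}\|y\|^2\lesssim W(\tau)\|z\|^2$, and so
$$|\langle A^{-1}\Phi u,A^*z\rangle|\lesssim W(\tau)^{1/2}\|u\|_{L^2}\|z\| .$$
Thus $A^{-1}\Phi u\in D(A^{**})=D(A)$, and the estimate follows. ∎

To combine the scales, define a weight $V$ by
$$V(s)=W_0+\dots+W_n\quad(s\in I_n),\qquad V(s)=W_0e^{-\omega s}\quad(s>1).$$

**Proposition 3.** *Assume the hypotheses of Theorem A, and suppose that $V\in L^1(0,\infty)$. Then $B$ is $L^\infty$-admissible, and for all bounded $u$,*
$$\|\Phi u\|^2\lesssim\int_0^\infty V(s)\|u(s)\|^2\,ds.\tag{4}$$

*Proof.* An equivalent norm changes $W$ only by bounded factors, so we work in the norm of (D). All $W_n$ are finite, since $V\in L^1$.

*Step 1: the energy decomposition.* For $k\ge0$ put
$$e_k(x)^2=\|T(\tau_{k+1})x\|^2-\|T(\tau_k)x\|^2 .$$
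By contractivity this is a nonnegative Hermitian form, so $e_k$ is a seminorm. By telescoping and strong continuity,
$$\|x\|^2=\|T(1)x\|^2+\sum_{k\ge0}e_k(x)^2\qquad(x\in X).\tag{5}$$

*Step 2: inputs supported in $(\tau_N,1]$ for some $N$.* By Lemma 2, $\Phi$ maps such inputs into $X$. Put
$$u_n=u1_{I_n},\qquad v_k=u1_{(0,\tau_k]},\qquad d_k^2=W_k\|v_k\|_{L^2}^2 .$$
Then $\sum_kd_k^2=\int_0^1V\|u\|^2$. Fix $k$ and write $u=v_k+\sum_{n<k}u_n$.

The translate $v_k(\cdot-\tau_{k+1})$ is supported in $[\tau_k/2,3\tau_k/2]$. By (1) and Lemma 2,
$$e_k(\Phi v_k)\le\|T(\tau_{k+1})\Phi v_k\|\lesssim d_k .$$
In the same way, $\|T(1)\Phi u\|\lesssim d_0$.

For $n<k$, write $\Phi u_n=T(\tau_n/4)y_n$ with $y_n=\Phi(u_n(\cdot+\tau_n/4))$. The input defining $y_n$ is supported in $[\tau_n/4,3\tau_n/4]$, so Lemma 2 gives $\|y_n\|\lesssim d_n$. Apply (D) with $h=\tau_{k+1}$ and $t=\tau_n/4+h$. Since $h/t\le2\cdot2^{-(k-n)}$, we obtain
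$$e_k(\Phi u_n)^2=\|T(t)y_n\|^2-\|T(t+h)y_n\|^2\lesssim2^{-\alpha(k-n)}d_n^2 .$$

The triangle inequality for $e_k$ now gives
$$e_k(\Phi u)\lesssim\sum_{n\le k}2^{-\alpha(k-n)/2}d_n .$$
By (5) and Young's convolution inequality, $\|\Phi u\|^2\lesssim\sum_kd_k^2$. This is (4).

*Step 3: general inputs.* For $j\ge1$, (1) and Lemma 2 with $\tau=1$ give
$$\|\Phi(u1_{(j,j+1]})\|=\big\|T(j-1)\Phi\big(u(\cdot+j-1)1_{(1,2]}\big)\big\|\lesssim e^{-\omega j}W_0^{1/2}\|u\|_{L^2(j,j+1)} .$$
Summing and using the Cauchy–Schwarz inequality proves (4) for inputs supported in $(1,\infty)$. So (4) holds for all bounded inputs that vanish near $0$.

For a general bounded $u$, the sequence $\Phi(u1_{(\tau_N,\infty)})$ is therefore Cauchy in $X$, because $V\in L^1$. It converges to $\Phi u$ in $X_{-1}$. Hence $\Phi u\in X$ and (4) holds. ∎

**Lemma 4.** *For every gauge, $\int_0^\infty G(V)\lesssim\int_0^1G(W)$.*

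*Proof.* This is a form of Hardy's inequality. The numbers $\rho_j=1/((j+1)(j+2))$, $j\ge0$, sum to $1$. On $I_n$, convexity gives
$$G(V)\le\sum_{j=0}^n\rho_j\,G(W_{n-j}/\rho_j)\lesssim\sum_{j=0}^n\rho_j^{1-\ell}G(W_{n-j}).$$
Since $|I_n|=2^{-j}|I_{n-j}|$, it follows that
$$\int_0^1G(V)\lesssim\sum_j2^{-j}\rho_j^{1-\ell}\sum_k|I_k|G(W_k)\lesssim\int_0^1G(W).$$
For $s>1$ we have $G(V(s))\le e^{-\omega s}G(W_0)\le e^{-\omega s}\int_0^1G(W)$. ∎

**End of the proof of Theorem A.** Suppose that $\int_0^1G(W)<\infty$. Since $G(s)\ge G(1)s$ for $s\ge1$, we have $W\in L^1$. Lemma 4, applied to $G$ and to the identity, shows that $G(V)$ and $V$ are integrable.

By Proposition 3, $B$ is $L^\infty$-admissible and $\|\Phi\|^2\lesssim\int_0^1W$. By (3) and (4),
$$\|\Phi u\|^2\lesssim\int_0^\infty G(V)+\int_0^\infty F(\|u\|).\tag{6}$$
So (P) holds.

It remains to show that $F$ is an integral gain when $G$ is proper. Put
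$$\theta_0(\delta)=\sup\Big\{\|\Phi u\|:\ u\text{ bounded},\ \int_0^\infty F(\|u\|)\le\delta\Big\}.$$
This function is nondecreasing, and it is finite by (6). For such an input $u$ and $\varepsilon>0$, the set $E=\{\|u\|>\varepsilon\}$ has measure at most $\delta/F(\varepsilon)$. By (3) and (4),
$$\|\Phi u\|^2\lesssim\varepsilon^2\int_0^\infty V+\int_EG(V)+\delta .$$
Let $\delta\to0$ and then $\varepsilon\to0$. Since $G(V)$ is integrable, this shows that $\theta_0(\delta)\to0$. Therefore $\theta(\delta)=\delta+\int_1^2\theta_0(\delta s)\,ds$ belongs to $\mathcal K_\infty$ and dominates $\theta_0$. Applying this bound to the input $u(t-\cdot)$ gives the integral ISS estimate. ∎

Estimate (4) also gives the continuity of solutions directly. Indeed, for bounded $u$ the map $t\mapsto u(t-\cdot)$ is continuous into $L^2(V\,ds;U)$.

## 5. Proof of Theorem B

**Part 1.** Theorem A applies by Section 2. It therefore suffices to show that $\int_0^1G(w)\asymp\int_0^1G(W)$ for every gauge. Lemma 2 gives $w\lesssim W$.

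Conversely, the Cauchy–Schwarz inequality and the bound $t\ge|I_n|$ on $I_n$ give
$$k_n\le\int_{I_n}\|T(t)B\|^2dt\le\frac1{|I_n|}\int_{I_n}w .$$
By exponential stability, $k_*\lesssim\|T(1)B\|^2\lesssim\inf_{I_0}w$. Lemma 1 and Jensen's inequality now give $\int_0^1G(W)\lesssim\int_0^1G(w)$.

**Part 2.** Put $Q_n=\tau_nAT(\tau_n)$. For $t\ge s>0$ we have $\|T(t)B\|\le M\|T(s)B\|$. Hence
$$\int_0^1w\asymp\sum_{n\ge0}\|Q_nK\|^2 .\tag{7}$$
We use McIntosh's square function estimate [14], see also [1, Section 2]: a bounded analytic semigroup on a Hilbert space that is similar to a contraction semigroup satisfies
$$\int_0^\infty t\|AT(t)x\|^2dt\lesssim\|x\|^2 .$$
The discretization used for (7) turns this into $\sum_n\|Q_nx\|^2\lesssim\|x\|^2$.

For any unit vectors $x_n$, the vectors $z_n=Q_n^*x_n$ therefore satisfy $\sum_n|\langle x,z_n\rangle|^2\lesssim\|x\|^2$. Hence $\sum_n\|K^*Q_n^*x_n\|^2\lesssim\pi_2(K^*)^2$. Taking the supremum over the $x_n$ gives
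$$\sum_n\|Q_nK\|^2\lesssim\pi_2(K^*)^2 .$$
The claim follows from (7) and Part 1.

**Part 3.** By Hille's theorem [15, Theorem 2.5.3], the inequality $\limsup_{t\to0}t\|AT(t)\|<1/e$ forces $A$ to be bounded. For $t\in I_n$ we have $t\|AT(t)\|\le2M\|Q_{n+1}\|$. Hence $\limsup_n\|Q_n\|>0$.

Choose $n_1<n_2<\cdots$ and unit vectors $x_j$ such that $z_j=Q_{n_j}^*x_j$ satisfies $\|z_j\|\ge c>0$. The $Q_n$ are uniformly bounded and tend to $0$ on $D(A)$, so they tend to $0$ strongly. Thus $z_j\to0$ weakly. After passing to a subsequence we may assume that $\sum_{i\ne j}|\langle z_i,z_j\rangle|\le c^2/2$. Then
$$\Big\|\sum a_jz_j\Big\|^2\ge\frac{c^2}2\sum|a_j|^2 .$$

Since $\pi_2(K^*)=\infty$, there is a sequence $(f_j)$ with
$$\sum_j|\langle x,f_j\rangle|^2\le\|x\|^2\quad(x\in X),\qquad\sum_j\|K^*f_j\|^2=\infty .$$
To obtain it, take for each $i\ge1$ a finite family as in the definition of $\pi_2$ whose sum is at least $4^i$, multiply it by $2^{-i}$, and concatenate these families.

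By duality, $\|\sum a_jf_j\|^2\le\sum|a_j|^2$. Hence there is $S\in\mathcal L(X)$ with $S^*z_j=f_j$ for all $j$. Then
$$\|Q_{n_j}SK\|\ge\|K^*S^*z_j\|=\|K^*f_j\| .$$
By (7) and Part 1, $ASK$ is not $L^\infty$-admissible. ∎

## 6. Proof of Theorem C

**Part 1.** For bounded $u$ and $2\le q\le\infty$, Lemma 2 and Hölder's inequality give
$$\sum_n\|\Phi(u1_{I_n})\|\lesssim\|u\|_{L^q}\sum_nW_n^{1/2}\tau_n^{1/2-1/q}.$$
For $q=\infty$, the last sum is at most a constant times $\int_0^1(W(t)/t)^{1/2}dt$. If $W\in L^{p/(p-2)}$, monotonicity gives $W_n=O(\tau_n^{-(1-2/p)})$, so the sum converges for every $q>p$. Both claims follow, using the density of bounded functions when $q<\infty$.

**Part 2.** Shifts are a known source of counterexamples to weighted Weiss conjectures, see Wynn [16]. Let $X=L^2(0,1)$ and $(T(t)f)(s)=f(s+t)$. For $0<\sigma\le1$, identify the point mass $\delta_\sigma$ with $-A1_{(0,\sigma)}\in X_{-1}$. Then
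$$(\Phi^{\delta_\sigma}u)(s)=-\frac d{ds}\int_0^{(\sigma-s)_+}u(t)\,dt=u(\sigma-s).\tag{8}$$

We use the Rudin–Shapiro signs [17]: if $N$ is a power of two, there are $\varepsilon_1,\dots,\varepsilon_N\in\{\pm1\}$ such that $|\sum_j\varepsilon_jz^j|\le\sqrt{2N}$ for all $|z|=1$.

*Construction.* Put $\gamma_n=2^{n/2}/(n+1)$. Split $\{0,1,2,\dots\}$ into consecutive finite blocks $J_1,J_2,\dots$ with $\sum_{n\in J_i}(n+1)^{-1}\ge i$. Put $h_i=2^{-1-\max J_i}$.

For $n\in J_i$, the set $I_n\cap h_i\mathbb Z$ has $N_n=|I_n|/h_i$ points, and $N_n$ is a power of two. Assign the Rudin–Shapiro signs $\varepsilon_\sigma$ to these points in increasing order, and put
$$b_n=\gamma_nN_n^{-1/2}\sum_{\sigma\in I_n\cap h_i\mathbb Z}\varepsilon_\sigma\delta_\sigma,\qquad b_n'=\gamma_n\delta_{\tau_n}.$$
The Fourier transform of the measure $b_n$ is bounded by $\sqrt2\gamma_n$. By (8) and Plancherel's theorem,
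$$\|\Phi^{b_n}u\|\le\sqrt2\,\gamma_n\|u\|_{L^2(0,\tau_n)}.\tag{9}$$

*Convergence, and admissibility of $b'$.* Suppose that functions $f_n$ vanish on $(\tau_n,1)$ and satisfy
$$\|f_n\|_{L^2(I_k)}\lesssim\gamma_n\tau_k^{1/2}=\frac{2^{-(k-n)/2}}{n+1}\qquad(k\ge n).$$
By Young's convolution inequality, $\|\sum_{n\in J}f_n\|^2\lesssim\sum_{n\in J}(n+1)^{-2}$ for every finite set $J$. Hence $\sum f_n$ converges in $X$.

This applies to $f_n=-A^{-1}b_n=\Phi^{b_n}1$. On $I_n$ the bound follows from (9). On $(0,\tau_{n+1})$ the function $f_n$ equals the total mass of $b_n$, whose modulus is at most $\sqrt2\gamma_n$. So $b=\sum b_n$ converges in $X_{-1}$.

It also applies to $f_n=\Phi^{b_n'}u=\gamma_nu(\tau_n-\cdot)$ whenever $\|u\|_\infty\le1$. Taking $u=1$ shows that $b'=\sum b'_n$ converges in $X_{-1}$. Taking general $u$ shows that $b'$ is $L^\infty$-admissible.

*The element $b$ is not admissible.* Fix $i$. For every atom $\sigma$ of every $b_n$ with $n\in J_i$, put $u=\varepsilon_\sigma$ on $(\sigma-h_i,\sigma]$. Put $u=0$ elsewhere. Then $\|u\|_\infty=1$, and $u$ vanishes outside $\bigcup_{n\in J_i}I_n$. We apply (8) in three cases.

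* If $n>\max J_i$, then $\Phi^{b_n}u=0$.
* If $n<\min J_i$, the atoms of $b_n$ lie in $h_i\mathbb Z$ and exceed $\tau_{\min J_i}$. So $\Phi^{b_n}u=0$ on $(0,h_i)$.
* If $n\in J_i$, then $\Phi^{b_n}u=\gamma_nN_n^{1/2}$ on $(0,h_i)$.

Therefore
$$\|\Phi^bu\|\ge h_i^{1/2}\sum_{n\in J_i}\gamma_nN_n^{1/2}=\sum_{n\in J_i}\gamma_n|I_n|^{1/2}\ge\frac i{\sqrt2}.$$
Since $i$ is arbitrary, $b$ is not $L^\infty$-admissible.

*The resolvent bounds.* Let $a=\operatorname{Re}\lambda\ge1$, and choose $m\ge1$ with $1/2\le a\tau_m<1$. Then
$$\gamma_m\tau_m^{3/2}=\frac{2^{-m}}{m+1}\asymp\frac1{a\log(2a)} .$$
Applying (9) to $u(t)=te^{-\lambda t}$ gives
$$\|R(\lambda)^2b\|\lesssim\sum_n\gamma_n\min\{a^{-3/2},\tau_n^{3/2}\}\lesssim\gamma_m\tau_m^{3/2}.$$

For $f=R(\lambda)^2b'$, formula (8) gives
$$e^{-\lambda s}f(s)=\sum_n\gamma_ne^{-\lambda\tau_n}(\tau_n-s)_+ .$$
On $(\tau_m/2,3\tau_m/2)$, all terms with $n\ne m$ are affine in $s$. By scaling, the $L^2$-distance on this interval from $(\tau_m-s)_+$ to the affine functions is $c\tau_m^{3/2}$, with an absolute constant $c>0$. Since $|e^{-\lambda s}|\le1$ and $|e^{-\lambda\tau_m}|\ge e^{-1}$, we conclude that $\|f\|\gtrsim\gamma_m\tau_m^{3/2}$. ∎

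## 7. Example: critical Dirichlet control

Let $\Omega=\mathbb T\times(0,\infty)$ and $X=L^2(\Omega)$, and consider
$$\partial_tf=\Delta f-f,\qquad f|_{\partial\Omega}=u .$$
Let $(\chi_k)_{k\in\mathbb Z}$ be the orthonormal Fourier basis of $L^2(\mathbb T)$, and put $\langle k\rangle=(1+k^2)^{1/2}$. For $\beta\ge0$, let $U$ be the logarithmic refinement of $H^{-1/2}(\mathbb T)$ with norm
$$\|v\|_U^2=\sum_k\langle k\rangle^{-1}\log^{2\beta}(2\langle k\rangle)\,|\hat v_k|^2 .$$
Here $B=-AD$, where the Dirichlet map is $D\chi_k=\chi_k\otimes e^{-\langle k\rangle y}$. The singular values of $D$ are $2^{-1/2}\log^{-\beta}(2\langle k\rangle)$, so $D$ is bounded but belongs to no Schatten class.

The vectors $T(t)B\chi_k$ are orthogonal, and the sine transform in $y$ gives
$$\|T(t)B\chi_k\|^2=\frac2\pi\int_0^\infty\xi^2e^{-2t(\xi^2+\langle k\rangle^2)}d\xi=c\,t^{-3/2}e^{-2t\langle k\rangle^2}.$$
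Hence, with constants depending on $\beta$,
$$w(t)=c\,t^{-1/2}\sup_k\frac{\langle k\rangle e^{-2t\langle k\rangle^2}}{\log^{2\beta}(2\langle k\rangle)}\asymp\frac1{t\log^{2\beta}(2/t)}\qquad(0<t\le1).$$
By Theorem B, the system is ISS exactly when $\beta>1/2$, and $B$ is not $L^p$-admissible for any finite $p$.

Now let $\beta>1/2$ and $\nu>0$. The proper gauge $G(s)=\int_0^s\log^{2/\nu}(1+y)\,dy$ corresponds to
$$F_\nu(r)=\int_0^{r^2}\big(e^{y^{\nu/2}}-1\big)\,dy,$$
and $\log F_\nu(r)\sim r^\nu$ as $r\to\infty$. The integral $\int_0^1G(w)$ is finite exactly when $2\beta-2/\nu>1$. So $F_\nu$ is an integral gain if and only if $\nu>2/(2\beta-1)$.
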